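\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the uniform pressure estimates for\\
diffusion-advection equations in the hard-congestion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
David, Santambrogio and Schmidtchen showed that, for a porous medium flow
driven by a potential with square-integrable Hessian, the integrals of
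$|\nabla p|^4$ and $p|D^2p|^2$ are bounded independently of the exponent in
the pressure law. We give a simpler proof, in which a single identity handles
the nonlinearity and the drift together. We also shorten the proofs of the
companion estimates with linear diffusion. There we find that the $H^2$-bound
needs control of the density only, and not of the pressure, so that it reaches
the incompressible limit by weak convergence.
\end{abstract}

\noindent\textit{Keywords and phrases.} Porous medium equation, incompressible
limit, pressure estimates, density constraints.

\section{Introduction}

We study a density $n=n(x,t)\ge0$ on $\R^d$ that is pushed by its own pressure
$p$ and by a given potential $V=V(x,t)$, and that may also diffuse at a rate
$\nu\ge0$:
\begin{equation}\label{eq:main}
  \partial_t n=\nabla\cdot\big(n\nabla(p+V)\big)+\nu\Delta n,
  \qquad p=n^\gamma,\quad \gamma>1 .
\end{equation}
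Two other forms of the equation will be used. With $f:=p+V$, the pressure solves
\begin{equation}\label{eq:p}
  \partial_t p=\gamma p\Delta f+\nabla p\cdot\nabla f
  +\nu\Delta p-\nu\,\frac{\gamma-1}{\gamma}\,\frac{|\nabla p|^2}{p},
\end{equation}
and with $\Sigma=\sigma(n):=\frac{\gamma}{\gamma+1}n^{\gamma+1}+\nu n$, the
density solves
\begin{equation}\label{eq:n}
  \partial_t n=\Delta\Sigma+\nabla\cdot(n\nabla V).
\end{equation}
In the hard-congestion limit $\gamma\to\infty$, Eq.~\eqref{eq:n} is unchanged
and the law $\Sigma=\sigma(n)$ becomes
\begin{equation}\label{eq:graph}
  \Sigma=\nu n+p,\qquad 0\le n\le1,\qquad p\ge0,\qquad p(1-n)=0 .
\end{equation}
David, Santambrogio and Schmidtchen \cite{DSS} obtained bounds on the first and
second derivatives of the pressure that do not deteriorate in this limit. The
purpose of this note is to prove them more simply.

\subsection{Literature review and motivations}

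\paragraph{Crowds and tissues.}
The constrained problem was proposed as a model of crowd motion in \cite{MRS},
derived from \eqref{eq:main} in \cite{AKY}, and studied with diffusion in
\cite{MS}. In tissue growth, the same limit leads to Hele-Shaw problems
\cite{PQV}. Linear diffusion, called active motion in that context, was
included in \cite{PQTV}, where $\Sigma$ was shown to be $H^2$ in the absence
of a drift.

\paragraph{The $\boldsymbol{L^4}$-bound.}
Mellet, Perthame and Quir\'os \cite{MPQ} bounded $\nabla p$ in $L^4$ with the
help of an Aronson--B\'enilan estimate. David and Perthame \cite{DP} removed
that ingredient and showed that the exponent $4$ is optimal; see \cite{Dav} for
structured populations. Drifts with bounded $D^2V$ were treated in \cite{DS}.
The closest work is \cite{DSS}, which contains the only proof we know for
$D^2V\in L^2$.

\subsection{Our contribution and the idea of the proof}

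\paragraph{The case $\boldsymbol{\nu=0}$.}
As in \cite{DS,DSS}, we bound $p$ by the maximum principle, test \eqref{eq:p}
with $-\Delta f$, and control $\nabla p$ by interpolation. The real work lies
in the cubic term $\int\Delta f\,\nabla p\cdot\nabla f$. In \cite{DSS} this
term is split in two, and a Bochner-type identity is applied to $f$. That
produces $\int V(|D^2f|^2-|\Delta f|^2)$, where the Hessian has lost the weight
$p$, so a second identity is needed to remove it. The other half takes a third
computation, and the resulting bounds on $f$ must then be converted into bounds
on $p$.

We replace all these steps by one: we test the divergence-free matrix
$\Delta p\,I-D^2p$ against the vector field $p\,\nabla(\frac23p+V)$. Every
second derivative of the unknown then carries the weight $p$, the Laplacians
form a sum of squares, and $X=\|\sqrt p\,D^2p\|_{L^2}$ satisfies
$X^2\le C(1+X)$.

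\paragraph{The case $\boldsymbol{\nu>0}$.}
Here we differentiate the $L^2$-norm of the flux. The error terms come with the
weight $1/\sigma'(n)$, which is discarded in \cite{DSS}. Keeping it gives an
$H^2$-bound on $\Sigma$ that depends on $\max n$ instead of $\max p$, and
$\max n$ is at most $1$ in the limit. This makes two parts of \cite{DSS}
unnecessary: the strong convergence of $\nabla\Sigma$ as $\gamma\to\infty$
(Theorem~2.3 there, which we neither use nor reprove), and the bound on the
limit pressure obtained by restarting the approximation at each time.

\subsection{Outline}
Section~\ref{sec:results} states the results and Section~\ref{sec:prelim}
contains three elementary lemmas. The main theorem is proved in
Section~\ref{sec:pme}, and active motion is the subject of
Section~\ref{sec:active}. As in \cite{DSS}, the computations are made on smooth
solutions. Appendix~\ref{app} supplies the passage to weak solutions, which is
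left implicit there.

\section{Assumptions and main results}\label{sec:results}

Fix $T>0$ and set $Q_T=\R^d\times(0,T)$. We always assume
\begin{equation}\label{as:V}
  0\le n_0\in L^1(\R^d)\cap L^\infty(\R^d),\qquad
  V\in L^\infty(Q_T)\cap L^2(0,T;H^2(\R^d)).
\end{equation}
A \emph{solution} is a pair $0\le n\in L^\infty(0,T;L^1\cap L^\infty)$,
$\Sigma\in L^2(Q_T)$ that satisfies \eqref{eq:n} in the sense of distributions
with initial datum $n_0$, together with $\Sigma=\sigma(n)$ or, for the limit
problem, \eqref{eq:graph}. In each case below there is exactly one solution;
see Appendix~\ref{app}. Constants $C$ depend only on $d$, $T$, $\nu$ and upper
bounds for the norms in the assumptions. They never depend on $\gamma$.

\subsection{The porous medium equation with drift}

Our main result is \cite[Theorem~2.1]{DSS}. The compact support of $n_0$,
assumed there, is not needed.

\begin{theorem}[Uniform bounds for $\nu=0$]\label{thm:main}
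Let $\nu=0$ and $\gamma>1$. Assume \eqref{as:V},
$p_0=n_0^\gamma\in L^\infty(\R^d)\cap H^1(\R^d)$, and
\[
  \partial_tV\in L^1(0,T;L^\infty(\R^d))\cap L^{4/3}(0,T;W^{1,4/3}(\R^d)).
\]
Then
\[
  \iint_{Q_T}p\,|D^2p|^2+\iint_{Q_T}|\nabla p|^4\le C .
\]
\end{theorem}

Since $\nabla p$ may jump across the free boundary, the first integral is taken
over $\{p>0\}$. We shall see that $D^2(p^2)\in L^2(Q_T)$, and $D^2p$ is defined
on that set by the chain rule,
\begin{equation}\label{eq:hess}
  pD^2p=\tfrac12D^2(p^2)-\nabla p\otimes\nabla p .
\end{equation}

\subsection{The equation with active motion}

\begin{theorem}[Uniform bounds for $\nu>0$]\label{thm:nu}
Let $\nu>0$ and $\gamma>1$. Assume \eqref{as:V},
$n_0,p_0\in L^\infty(\R^d)\cap H^1(\R^d)$, $\partial_tV\in L^2(Q_T)$, and
$\partial_tV-\nu\Delta V\in L^1(0,T;L^\infty(\R^d))$. Then
\begin{equation}\label{eq:Sigmabound}
  \iint_{Q_T}|\Delta\Sigma|^2+\iint_{Q_T}|\nabla\Sigma|^4\le C .
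\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.2]{DSS}, except that the last assumption is printed
there with $\partial_tV+\nu\Delta V$. We take this to be a sign error. The
proof in \cite{DSS} applies the maximum principle to $p+V$, and the source term
in that equation is $\partial_tV-\nu\Delta V$; see \eqref{eq:f} below. We make
no claim for the opposite sign. The other two theorems are not affected.
\end{remark}

The last statement is \cite[Theorem~2.4 and Corollary~2.5]{DSS}.

\begin{theorem}[Bounds in the limit]\label{thm:limit}
Let $\nu>0$. Assume \eqref{as:V}, $n_0\in H^1(\R^d)$, $n_0\le1$, and
$\partial_tV\in L^2(Q_T)$. Then the solution of \eqref{eq:n}--\eqref{eq:graph}
satisfies \eqref{eq:Sigmabound}. In particular, $p=(\Sigma-\nu)_+$ is the
positive part of an $H^2$-function up to a constant shift, and
$\iint_{Q_T}|\nabla p|^4\le C$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

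Until the end of Section~\ref{sec:finite}, all functions are smooth and
periodic in $x$, and $n>0$. We write $\int$ for the integral over the torus,
while $\iint$ and the $L^q$-norms $\|\cdot\|_q$ refer to space and time. No
constant depends on the size of the torus.

The first lemma is a polarised form of the identities in
\cite[Proposition~3.1]{DSS}. The divergence structure behind it is classical
\cite{Rei}.

\begin{lemma}\label{lem:id}
For all functions $u$ and $g$,
\begin{equation}\label{eq:id}
  \int\Big(\Delta u\,\nabla u\cdot\nabla g+\tfrac12|\nabla u|^2\Delta g\Big)
  =\int u\,\big(D^2u:D^2g-\Delta u\,\Delta g\big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $A=\Delta u\,I-D^2u$ is divergence free, so
\[
  0=\int A:\nabla(u\nabla g)
   =\int\Big(u\,A:D^2g+\Delta u\,\nabla u\cdot\nabla g
   -\tfrac12\nabla|\nabla u|^2\cdot\nabla g\Big).
\]
Integrate the last term by parts.
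\end{proof}

Next come the usual Gagliardo--Nirenberg computation and an inequality of
Bernis type from \cite{AB}. The latter is needed only for $\nu>0$.

\begin{lemma}\label{lem:GN}
For every function $u$,
\begin{equation}\label{eq:GN}
  \|\nabla u\|_4^2\le\|u\Delta u\|_2+2\|uD^2u\|_2\le3\|u\|_\infty\|\Delta u\|_2 .
\end{equation}
If $u>0$, then also
\begin{equation}\label{eq:Bernis}
  \big\||\nabla u|^2/u\big\|_2\le3\|\Delta u\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\nabla\cdot(|\nabla u|^2\nabla u)$, so that
$|F|\le|\nabla u|^2(|\Delta u|+2|D^2u|)$. We have
$\iint|\nabla u|^4=-\iint uF$ and $\iint|\nabla u|^4/u^2=\iint F/u$. Now use
the Cauchy--Schwarz inequality and $\|D^2u\|_2=\|\Delta u\|_2$.
\end{proof}

By density, \eqref{eq:GN} also holds in
$L^\infty(Q_T)\cap L^2(0,T;H^2(\R^d))$. Under the assumptions of any of the
three theorems,
\begin{equation}\label{eq:Vbounds}
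  \|\nabla V\|_4\le C,\qquad \int|\nabla V(\cdot,0)|^2\le C .
\end{equation}
The first bound is \eqref{eq:GN}. The second holds because
$\frac12\int|\nabla V|^2$ and its time derivative,
$\int\nabla V\cdot\nabla\partial_tV=-\int\Delta V\,\partial_tV$, are both
bounded in $L^1(0,T)$.

Finally, we recall the maximum principle used in \cite{DSS}.

\begin{lemma}\label{lem:max}
For every $\nu\ge0$,
\[
  p\le M:=\max p_0+2\|V\|_\infty+\|\partial_tV-\nu\Delta V\|_{L^1_tL^\infty_x}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:p},
\begin{equation}\label{eq:f}
  \partial_tf\le(\gamma p+\nu)\Delta f+\nabla p\cdot\nabla f
  +(\partial_tV-\nu\Delta V).
\end{equation}
Hence $\max_xf$ grows at a rate of at most $\max_x|\partial_tV-\nu\Delta V|$.
\end{proof}

\section{The porous medium equation with drift}\label{sec:pme}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Testing \eqref{eq:p} with $-\Delta f$ gives
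\[
  \frac12\ddt\int|\nabla f|^2+\gamma\int p|\Delta f|^2
  +\int\Delta p\,\nabla p\cdot\nabla f
  =-\int\Delta V\,\nabla p\cdot\nabla f+\int\nabla f\cdot\nabla\partial_tV .
\]
Lemma~\ref{lem:id} with $u=p$ and $g=\frac23p+V$ reads
\[
  \int\Big(\Delta p\,\nabla p\cdot\nabla f+\tfrac12|\nabla p|^2\Delta V\Big)
  =\int p\Big(\tfrac23|D^2p|^2+D^2p:D^2V-\tfrac23|\Delta p|^2-\Delta p\,\Delta V\Big).
\]
Since $|\nabla p|^2-2\nabla p\cdot\nabla f=|\nabla V|^2-|\nabla f|^2$, the two
combine into
\begin{equation}\label{eq:energy}
\begin{split}
  \frac12\ddt\int|\nabla f|^2&+\int p\Big(\tfrac23|D^2p|^2+\mathcal Q\Big)\\
  &=-\int p\,D^2p:D^2V+\frac12\int\Delta V\big(|\nabla V|^2-|\nabla f|^2\big)
  +\int\nabla f\cdot\nabla\partial_tV,
\end{split}
\end{equation}
where
\[
  \mathcal Q:=\gamma|\Delta f|^2-\tfrac23|\Delta p|^2-\Delta p\,\Delta V
  =(\gamma-1)|\Delta f|^2+\tfrac1{12}|\Delta p|^2
  +\big|\tfrac12\Delta p+\Delta V\big|^2\ge0 .
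\]
Set $X=\|\sqrt p\,D^2p\|_2$. As $p\le M$, inequality \eqref{eq:GN} gives
\begin{equation}\label{eq:L4}
  \|\nabla p\|_4^2\le(\sqrt d+2)\sqrt M\,X,
\end{equation}
and so $\|\nabla f\|_4^2\le C(1+X)$ by \eqref{eq:Vbounds}. We integrate
\eqref{eq:energy} over $(0,T)$. The initial energy is bounded by
\eqref{eq:Vbounds}, and H\"older's inequality yields
\[
\begin{split}
  \tfrac23X^2&\le C+\sqrt M\,\|D^2V\|_2\,X
  +\|\Delta V\|_2\big(\|\nabla V\|_4^2+\|\nabla f\|_4^2\big)
  +\|\nabla\partial_tV\|_{4/3}\|\nabla f\|_4\\
  &\le C(1+X).
\end{split}
\]
Thus $X\le C$, and \eqref{eq:L4} bounds $\|\nabla p\|_4$.
\end{proof}

\section{The equation with active motion}\label{sec:active}

\subsection{Proof of Theorem~\ref{thm:nu} -- finite $\gamma$}\label{sec:finite}

\begin{proposition}\label{prop:H2}
Let $\nu>0$ and $n\le N$. Then
\[
  \|\Delta\Sigma\|_2+\|\nabla\Sigma\|_2+\|\partial_tn\|_2\le C,
\]
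where $C$ depends only on $T$, $\nu$, $N$, $\|\nabla\Sigma(\cdot,0)\|_{L^2}$,
$\|V\|_\infty$, $\|V\|_{L^2_tH^2_x}$ and $\|\partial_tV\|_2$.
\end{proposition}

\begin{proof}
The flux $J=\nabla\Sigma+n\nabla V$ satisfies $\nabla\cdot J=\partial_tn$. With
$\sigma'=\sigma'(n)=\nu+\gamma p$, we have
$\partial_tJ=\nabla(\sigma'\partial_tn)+\partial_tn\nabla V+n\nabla\partial_tV$.
Testing with $J$ gives
\begin{equation}\label{eq:flux}
  \frac12\ddt\int|J|^2+\int\sigma'|\partial_tn|^2
  =\int\partial_tn\,(J\cdot\nabla V-n\,\partial_tV)
  -\int\partial_tV\,\nabla n\cdot J .
\end{equation}
Set $X=\|\Delta\Sigma\|_2$ and
$\omega=|\nabla\Sigma|/\sqrt{\sigma'}+|\nabla V|$. Because
$\Sigma\le n\sigma'\le N\sigma'$, the bounds \eqref{eq:Bernis} and
\eqref{eq:Vbounds} give
\[
  \|\omega\|_4^2\le2N\big\||\nabla\Sigma|^2/\Sigma\big\|_2+2\|\nabla V\|_4^2
  \le C(1+X).
\]
Moreover, $|J|\le C\sqrt{\sigma'}\,\omega$ and
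$|\nabla n|\le\omega/\sqrt{\sigma'}$. By Young's inequality and
$\sigma'\ge\nu$, the right-hand side of \eqref{eq:flux} is at most
\[
  \frac12\int\sigma'|\partial_tn|^2
  +C\int\Big(\omega^2\big(|\nabla V|^2+|\partial_tV|\big)+|\partial_tV|^2\Big).
\]
We integrate in time, using \eqref{eq:Vbounds} and the Cauchy--Schwarz
inequality, and find
\[
  \sup_t\int|J|^2+\nu\|\partial_tn\|_2^2\le C(1+X).
\]
Now $\Delta\Sigma=\partial_tn-\nabla n\cdot\nabla V-n\Delta V$, so
\[
  X^2\le C\big(\|\partial_tn\|_2^2+\|\omega\|_4^2\|\nabla V\|_4^2+1\big)\le C(1+X).
\]
Hence $X\le C$, and the other two bounds follow.
\end{proof}

Under the assumptions of Theorem~\ref{thm:nu}, Lemma~\ref{lem:max} gives
$n\le N:=\max(1,M)$ and $\Sigma\le N(M+\nu)$. Initially,
$\nabla\Sigma=n_0\nabla p_0+\nu\nabla n_0$ is bounded in $L^2$. The theorem now
follows from Proposition~\ref{prop:H2} and \eqref{eq:GN}. \qed

\subsection{Proof of Theorem~\ref{thm:limit} -- the limit problem}

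\paragraph{The $\boldsymbol{H^2}$-bound.}
Take the smooth potentials $V_k$ and data $0<n_{0,k}<1$ of
Appendix~\ref{app:approx}, on tori whose size tends to infinity. Set
\[
  M_k=1+2\|V_k\|_\infty+\|\partial_tV_k-\nu\Delta V_k\|_{L^1_tL^\infty_x},
\]
and choose $\gamma_k\ge k$ so large that $\gamma_kn_{0,k}^{\gamma_k}\le1$ and
$M_k^{1/\gamma_k}\le1+1/k$. The corresponding solutions satisfy
$|\nabla\Sigma_k(\cdot,0)|\le(\nu+1)|\nabla n_{0,k}|$ and, by
Lemma~\ref{lem:max}, $n_k\le1+1/k$. Proposition~\ref{prop:H2} with $N=2$ bounds
$\Delta\Sigma_k$, $\nabla\Sigma_k$ and $\partial_tn_k$ in $L^2$, and hence also
$\nabla n_k=\nabla\Sigma_k/\sigma'$.

The function $\Sigma_k$ itself is bounded in $L^2$ too. Indeed,
$\Sigma_k\le2(\nu+1)n_k+(\Sigma_k-\nu-1)_+$. At each time, the last term
vanishes outside $\{n_k>1/2\}$, a set whose measure is at most twice the mass.
It is therefore controlled by $\nabla\Sigma_k$, through Poincar\'e's inequality
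on cubes of a fixed, sufficiently large size.

Along a subsequence, $n_k\to n\le1$ almost everywhere and
$\Sigma_k\rightharpoonup\Sigma$ weakly in $L^2_{\rm loc}$. The difference
$\Sigma_k-\nu n_k$ is non-negative and tends to zero almost everywhere on
$\{n<1\}$, which gives \eqref{eq:graph}. Thus $(n,\Sigma)$ is the solution of
the limit problem, unique by Lemma~\ref{lem:unique}. It satisfies
$n\in H^1(Q_T)$, $\Sigma\in L^2(0,T;H^2(\R^d))$ and $\|\Delta\Sigma\|_2\le C$.

\paragraph{The $\boldsymbol{L^4}$-bound.}
Eq.~\eqref{eq:n} now holds almost everywhere. The derivatives of $n$ vanish
almost everywhere on $\{n=1\}$, so $\Delta(\Sigma+V)=0$ there. The function
$\varphi=(\Sigma+V-\nu-\|V\|_\infty)_+$ belongs to $L^2(0,T;H^1(\R^d))$, and it
is positive only where $\Sigma>\nu$, that is, inside $\{n=1\}$. Therefore
\[
  \iint|\nabla\varphi|^2=-\iint\varphi\,\Delta(\Sigma+V)=0,
\]
and $\varphi=0$. This gives $\Sigma\le\nu+2\|V\|_\infty$, the bound of
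\cite{DSS} (see also \cite{LS}). We conclude with \eqref{eq:GN}, since
\eqref{eq:graph} implies $p=(\Sigma-\nu)_+$. \qed

\appendix
\section{From smooth to weak solutions}\label{app}

\subsection{Approximation}\label{app:approx}

Let $V_k$ be obtained by mollifying $V$ at scale $1/k$, forward in time, and
multiplying by a smooth cut-off $\chi(x/k^2)$. This shortens the time interval
by $1/k$, which is harmless because the estimates are uniform in $k$. Then
$V_k\to V$ in $L^2_tH^2_x$, and the norms in the assumptions stay bounded. For
$\partial_tV_k-\nu\Delta V_k$, note that the terms containing derivatives of
the cut-off are $O(\nu\|V\|_\infty/k)$.

Let $u_0$ be $p_0$, $\sigma(n_0)$ or $(1-1/k)n_0$ in Theorems~\ref{thm:main},
\ref{thm:nu} and \ref{thm:limit}, respectively. We cut off $u_0$ in the same
way and mollify it at a sufficiently small scale. We regard the result and
$V_k$ as functions on a torus of side at least $k$ that contains their
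supports, and add a sufficiently small positive constant to the datum. This
defines smooth densities $n_{0,k}>0$ of bounded mass with $n_{0,k}\to n_0$ in
$L^1_{\rm loc}$, and it preserves the bounds on $\|u_0\|_{L^\infty}$ and
$\|\nabla u_0\|_{L^2}$. By comparison with functions of $t$ alone, solutions
with these data stay in a compact subset of $(0,\infty)$. The equation is thus
uniformly parabolic, and classical theory \cite[Chapter~V]{LSU} provides a
global smooth solution $n_k$. Its mass is conserved.

Now fix $\gamma$. For $\nu=0$, Section~\ref{sec:pme} and \eqref{eq:p} bound
$\nabla p_k$ in $L^4$ and $\partial_tp_k$ in $L^2$. For $\nu>0$,
Proposition~\ref{prop:H2} bounds $\nabla n_k$ and $\partial_tn_k$ in $L^2$. In
both cases a subsequence of $n_k$ converges boundedly and almost everywhere.
The limit lies in $L^\infty_tL^1_x$ by Fatou's lemma, so it is a solution, and
it is the only one by Lemma~\ref{lem:unique}. The bounds on $\nabla p$,
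$\nabla\Sigma$ and $\Delta\Sigma$ pass to the limit by weak lower
semicontinuity.

It remains to identify the weak $L^2$-limit $G$ of $\sqrt{p_k}\,D^2p_k$ when
$\nu=0$. By \eqref{eq:hess}, $D^2(p_k^2)$ is bounded in $L^2$. Hence
$D^2(p^2)\in L^2$ and, by interpolation, $\nabla(p_k^2)$ converges strongly in
$L^2_{\rm loc}$. In the identity
\[
  p_k^{3/2}\,\big(\sqrt{p_k}\,D^2p_k\big)
  =\tfrac12p_kD^2(p_k^2)-\tfrac12\nabla(p_k^2)\otimes\nabla p_k,
\]
each product has one strongly and one weakly convergent factor. In the limit we
get $G=\sqrt p\,D^2p$ on $\{p>0\}$, and so $\iint p|D^2p|^2\le\|G\|_2^2\le C$.

\subsection{Uniqueness}

This step only ensures that the estimates apply to every weak solution, rather
than to the one just constructed. We use Hilbert's duality method, as in
\cite{PQV,DS}, with Lemma~\ref{lem:id} to handle the rough drift.

\begin{lemma}\label{lem:unique}
Under \eqref{as:V}, Eq.~\eqref{eq:n} has at most one solution, both for
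$\Sigma=\sigma(n)$ and for \eqref{eq:graph}.
\end{lemma}

\begin{proof}
The differences $w=n_1-n_2\in L^2\cap L^\infty$ and
$z=\Sigma_1-\Sigma_2\in L^2$ of two solutions satisfy $wz\ge0$. For
$0<\eps<1$, put $a=\eps+\min(z/w,\eps^{-2})$, with $z/w=+\infty$ where $w=0$.
Then
\[
  aw-z=\eps w-r,\qquad\text{where }|r|\le\eps\sqrt a\,|z| .
\]
Given $\zeta\in C_c^\infty(Q_T)$, consider the dual problem
\[
  \partial_t\psi+a\Delta\psi-\nabla V\cdot\nabla\psi=\zeta,\qquad\psi(\cdot,T)=0 .
\]
First mollify $a$, keeping its bounds, and replace $V$ by a smooth compactly
supported approximation. The maximum principle gives
$\|\psi\|_\infty\le T\|\zeta\|_\infty$. Testing with $\Delta\psi$, and using
\eqref{eq:id} and \eqref{eq:GN}, we obtain
\[
  \iint a|\Delta\psi|^2
  \le\iint\big(\Delta\psi\,\nabla\psi\cdot\nabla V+\psi\Delta\zeta\big)
  \le C\big(1+\|\Delta\psi\|_2\big),
\]
with $C$ independent of $\eps$. Since $a\ge\eps$, it follows that
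\[
  \eps\|\Delta\psi\|_2+\sqrt\eps\,\|\sqrt a\,\Delta\psi\|_2\le C .
\]
For fixed $\eps$, the equation and \eqref{eq:GN} also bound $\partial_t\psi$ in
$L^2$. Passing to weak limits, we obtain a solution
$\psi_\eps\in L^2_tH^2_x\cap H^1_tL^2_x$ for the original $a$ and $V$, with the
same bounds. By density it is an admissible test function in \eqref{eq:n}, so
\[
  \iint w\zeta=\iint(aw-z)\Delta\psi_\eps
  =\iint w\,\eps\Delta\psi_\eps-\iint r\,\Delta\psi_\eps .
\]
The last integral is at most $C\sqrt\eps\,\|z\|_2$ in absolute value. The family
$\eps\Delta\psi_\eps$ is bounded in $L^2$, and it tends to zero in the sense of
distributions because $\psi_\eps$ is uniformly bounded. It therefore tends to
zero weakly in $L^2$. Hence $w=0$. Then $\Delta z=0$ with $z\in L^2$, and so
$z=0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} T.~Alazard and D.~Bresch.
Functional inequalities and strong Lyapunov functionals for free surface flows
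in fluid dynamics. arXiv:2004.03440.

\bibitem{AKY} D.~Alexander, I.~Kim, and Y.~Yao.
Quasi-static evolution and congested crowd transport.
\emph{Nonlinearity} 27 (2014).

\bibitem{Dav} N.~David.
Phenotypic heterogeneity in a model of tumor growth: existence of solutions and
incompressible limit. arXiv:2204.05590.

\bibitem{DP} N.~David and B.~Perthame.
Free boundary limit of a tumor growth model with nutrient.
\emph{J. Math. Pures Appl.} 155 (2021).

\bibitem{DSS} N.~David, F.~Santambrogio, and M.~Schmidtchen.
Uniform regularity estimates for nonlinear diffusion-advection equations in the
hard-congestion limit. arXiv:2405.06942.

\bibitem{DS} N.~David and M.~Schmidtchen.
On the incompressible limit for a tumour growth model incorporating convective
effects. arXiv:2103.02564.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}.
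American Mathematical Society, 1968.

\bibitem{LS} H.~Lavenant and F.~Santambrogio.
New estimates on the regularity of the pressure in density-constrained mean
field games. arXiv:1811.09147.

\bibitem{MRS} B.~Maury, A.~Roudneff-Chupin, and F.~Santambrogio.
A macroscopic crowd motion model of gradient flow type.
\emph{Math. Models Methods Appl. Sci.} 20 (2010).

\bibitem{MPQ} A.~Mellet, B.~Perthame, and F.~Quir\'os.
A Hele-Shaw problem for tumor growth.
\emph{J. Funct. Anal.} 273 (2017).

\bibitem{MS} A.~R. M\'esz\'aros and F.~Santambrogio.
Advection-diffusion equations with density constraints.
\emph{Anal. PDE} 9 (2016).

\bibitem{PQTV} B.~Perthame, F.~Quir\'os, M.~Tang, and N.~Vauchelet.
Derivation of a Hele-Shaw type system from a cell model with active motion.
\emph{Interfaces Free Bound.} 16 (2014).

\bibitem{PQV} B.~Perthame, F.~Quir\'os, and J.~L. V\'azquez.
The Hele-Shaw asymptotics for mechanical models of tumor growth.
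\emph{Arch. Ration. Mech. Anal.} 212 (2014).

\bibitem{Rei} R.~C. Reilly.
On the Hessian of a function and the curvatures of its graph.
\emph{Michigan Math. J.} 20 (1973).

\end{thebibliography}

\end{document}
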